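\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\A{{\mathbb A}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\sss{{\mathbb S}}
\def\spm{{\sss[\pm 1]}}
\def\cO{{\mathcal O}}
\def\spzb{{\overline{{\rm Spec}\,\Z}}}
\def\covol{\operatorname{covol}}
\def\dist{\operatorname{dist}}

\begin{document}

\title{Riemann-Roch for $\overline{{\rm Spec}\,\cO_K}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact Riemann-Roch formula, with integer dimensions, for every number field. The cohomologies are those which Connes and Consani introduced for $\Q$ over the sphere spectrum, and their dimensions are minimal numbers of linear generators, one pair of brackets being allowed in the partial sums of $H^0$. For all degrees outside a set of finite measure, the Euler characteristic equals the classical expression $\deg D+1-g$ rounded away from zero. For special divisors, where both cohomologies are non-zero, we compute each dimension and prove Serre duality, outside a set whose measure is bounded independently of the discriminant. At complex places the unit disc is replaced by the square with vertices $\pm1,\pm i$. We show that with discs a formula of this kind exists if and only if the field is totally real. Finally, we prove that the log-theta numbers of van der Geer and Schoof are not, in general, Murray-von Neumann dimensions of any local spaces of sections.
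\end{abstract}

\subjclass[2020]{14C40, 14G40, 11R56, 11H06, 46L10}
\maketitle

\section{Introduction}\label{sec1}

For a curve over a finite field, the Riemann-Roch theorem is an identity between integers, each of which counts the generators of a vector space. Weil \cite{Weil} raised the problem of finding its counterpart for number fields, and two kinds of answer have long been available. One may count the sections of an Arakelov divisor. This gives an asymptotic formula \cite{Lang}, and inequalities whose error depends on the degree of the field \cite{GS}. Or one may weight the sections by a Gaussian. The Poisson formula then gives an exact identity \cite{vGS,Bost}, but it relates real numbers $h^0_\theta(D)$, the log-theta numbers, which are not defined as dimensions.

Connes and Consani \cite{CC1} found a third answer for the field $\Q$. They attached to a divisor on $\spzb$ two modules $H^0(D)$, $H^1(D)$ over the spherical algebra $\spm$, and obtained an exact formula for the difference of their minimal numbers of generators. In \cite{CC2} they did the same over the sphere spectrum $\sss$. Both proofs rest on the expansion of integers in base $3$ or $-2$, and so on a special feature of the ring $\Z$. In this paper we obtain the exact formula for all number fields, over both bases.

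Let $\Bbbk$ be $\sss$ or $\spm$. Its set of \emph{digits} $\Omega=\Bbbk(1_+)$ is $\{0,1\}$ or $\{0,\pm1\}$. We put $p=\#\Omega$, and write $\log'=\log/\log p$ and $\deg'=\deg/\log p$. For a number field $K$ of degree $n$ and discriminant $\Delta$, set
\begin{equation}\label{genus}
g:=1+\tfrac12\log'|\Delta|-n\log'2,\qquad \chi(D):=\deg'D+1-g .
\end{equation}
As in \cite{CC1}, $\lceil x\rceil'$ equals $\lceil x\rceil$ for $x\geq0$ and $-\lceil -x\rceil$ for $x\leq0$. An \emph{orientation} of a divisor is a choice of phase at each complex place. The main result is the following.

\begin{theorem}\label{rr}
There are constants $c,C>0$, depending only on $n$, such that for every number field $K$ of degree $n$ and every oriented Arakelov divisor $D$ one has
\begin{equation}\label{rrformula}
\dim_\Bbbk H^0(D)-\dim_\Bbbk H^1(D)=\big\lceil \deg'D+1-g\big\rceil',
\end{equation}
unless $\chi(D)$ belongs to the exceptional set
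\[
L=\big\{x\in\R\mid \dist(x,\Z)\leq Ce^{-c(|x|-g)}\big\}.
\]
This set has finite Lebesgue measure, at most $\log'|\Delta|+O_n(1)$. Whenever $Ce^{-c(|\chi(D)|-g)}<\frac12$, the two sides of \eqref{rrformula} differ by at most $1$.
\end{theorem}

For $K=\Q$ one has $1-g=\log'2$, the constant of \cite{CC1,CC2}. Our definitions, given in section \ref{sec2}, involve two choices which have no effect for $\Q$. First, addition in $H^0(D)$ is only partially defined, and we allow one pair of brackets in a linear combination of generators. Allowing more brackets would not change any result. We do not know whether they can be dispensed with when $n\geq2$. Second, the local sections at a complex place form a square, and this is why an orientation is needed. Theorem \ref{discs} below shows that a disc cannot serve.

The set $L$ contains the range $0\leq\deg'D\leq 2g-2$ of the special divisors, for which both cohomologies may be non-zero. The second theorem covers this range. Let $\omega$ be the canonical divisor, that is, the sum of the different and of the pullback of the divisor $-2\{2\}$ of \cite{CC1}. One has $\deg'\omega=2g-2$. Number the archimedean places $v_1,v_2,\ldots$ and put $W=\sum_j3^j\{v_j\}$. These weights merely specify a generic direction.

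\begin{theorem}\label{special}
Let $D$ be an Arakelov divisor of $K$. There is a set $L_D\subset\R$, whose measure is bounded in terms of $n$ alone, such that for $s\notin L_D$ the divisor $E=D+sW$ has an orientation for which
\begin{gather}
\dim_\Bbbk H^1(E)=\dim_\Bbbk H^0(\omega-E),\label{serre}\\
\dim_\Bbbk H^0(E)-\dim_\Bbbk H^1(E)\in\big\{\lfloor\chi(E)\rfloor,\lceil\chi(E)\rceil\big\}.\label{roch}
\end{gather}
\end{theorem}

The proof computes each of the two dimensions exactly (see \eqref{exact}). For a totally real field there is no orientation to choose. For $D=0$ both cohomologies are non-zero on an interval of values of $s$ whose length grows like $\log|\Delta|$, while the measure of $L_D$ stays bounded.

The third theorem determines what happens if one keeps the discs.

\begin{theorem}\label{discs}
Define $H^0(D)$ and $H^1(D)$ with discs in place of squares at the complex places. The following conditions are equivalent.
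\begin{enumerate}
\item[(i)] There is a constant $c_K$ such that $\dim_\Bbbk H^0(D)-\dim_\Bbbk H^1(D)=\lceil\deg'D+c_K\rceil'$ for all $D$ whose degree lies outside a set of finite measure.
\item[(ii)] The field $K$ is totally real.
\end{enumerate}
\end{theorem}

The introduction of \cite{CC1} points to another possible route towards a formula for all number fields, which is to realize the log-theta numbers as Murray-von Neumann dimensions. Spaces of sections defined by conditions at each place satisfy $H^0(\min(D,D'))=H^0(D)\cap H^0(D')$. This property alone rules out such a realization.

\begin{theorem}\label{theta}
There are totally real number fields whose Arakelov divisors cannot be assigned projections $P(D)$, in a von Neumann algebra with a trace $\tau$, in such a way that
\[
\tau(P(D))=h^0_\theta(D),\qquad P(\min(D,D'))=P(D)\wedge P(D').
\]
\end{theorem}

Let us describe the idea behind Theorem \ref{rr}. A set of $k$ generators has at most $p^k$ linear combinations. Thus \eqref{rrformula} requires that the sections of $D$ be expressed with asymptotically no redundancy, and a construction which loses a constant factor does not suffice. The sections are the points of a fine lattice in a cube. We use the density of $SL_n(\Z[1/p])$ in $SL_n(\R)$ to find a sublattice, of index a power of $p$, which is almost a multiple of $\Z^n$. A composition series of the quotient supplies the low digits without any waste, and the expansion in base $p$ along the $n$ axes supplies the high digits. This replaces the description of $\Z$ as a ring of polynomials over $\Bbbk$.

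Section \ref{sec2} defines the cohomologies and translates the problem into one about lattices. Section \ref{sec3} constructs the systems of digits. The dimension of $H^0$ is computed in section \ref{sec4}, and that of $H^1$ in section \ref{sec5}, where Theorem \ref{rr} is proved. Section \ref{sec6} treats special divisors and duality, and section \ref{sec7} treats discs. Theorem \ref{theta} is proved in appendix \ref{secA}, which is independent of the rest.

\section{The cohomology $H^\bullet(D)$}\label{sec2}

An $\sss$-module is a pointed functor from finite pointed sets $k_+$ to pointed sets. An abelian group $A$ gives the module $HA(k_+)=A^k$, on which maps act by summing over fibres. A \emph{digit sum} of a finite family $F$ in $A$ is an element $\sum_{f\in F}\alpha_ff$ with all $\alpha_f\in\Omega$. We denote the set of digit sums by $\langle F\rangle$. A symmetric subset $X\subset A$ containing $0$ determines the sub $\Bbbk$-module
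\[
(HA)_X(k_+):=\{(x_1,\ldots,x_k)\in A^k\mid \langle x_1,\ldots,x_k\rangle\subset X\}.
\]
For $X=[-\lambda,\lambda]\subset\R$ this is the module $\|H\R\|_\lambda$ of \cite{CC1} when $\Bbbk=\spm$, and the module of \cite{CC2} when $\Bbbk=\sss$. A sum $\sum x_j$ is \emph{defined} in $(HA)_X$ when $(x_j)\in(HA)_X(k_+)$.

Let $D=\sum a_{\mathfrak p}\{\mathfrak p\}+\sum_{v|\infty}a_v\{v\}$ be an Arakelov divisor, and let $n_v=[K_v:\R]$. The degree and the fractional ideal of $D$ are
\[
\deg D=\sum a_{\mathfrak p}\log N\mathfrak p+\sum n_va_v,\qquad \mathfrak a(D)=\prod\mathfrak p^{-a_{\mathfrak p}}.
\]
An \emph{orientation} of $D$ (compare \cite{Schoof}) is a family $z_v\in K_v$ with $|z_v|=e^{a_v}$, where we take $z_v>0$ at real places. Orientations multiply when divisors are added. Let $Q_v=[-1,1]$ if $v$ is real, and let $Q_v$ be the convex hull of $\{\pm1,\pm i\}$ if $v$ is complex. Put
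\[
\cO(D)_f=\prod_{\mathfrak p}\mathfrak p^{-a_{\mathfrak p}}\cO_{K_\mathfrak p},\qquad \cO(D)=\cO(D)_f\times\prod_{v|\infty}z_vQ_v\subset\A_K .
\]
Following \cite{CC1}, the cohomologies are the kernel and the cokernel of the addition morphism $HK\times(H\A_K)_{\cO(D)}\to H\A_K$. The kernel is
\[
H^0(D)\simeq (HK)_{K\cap\cO(D)}.
\]
The cokernel $H^1(D)$ is $H\A_K$ with a tolerance relation, in which two elements are related when their difference lies in the image. In particular, two adeles $x,y$ are related when $x-y\in K+\cO(D)$.

\begin{definition}\label{dimension}
(i) A finite set $F\subset\A_K$ \emph{generates} $H^1(D)$ if no two distinct elements of $F$ are related, and every adele is related to an element of $\langle F\rangle$.

(ii) A set $F\subset H^0(D)(1_+)$ \emph{generates} $H^0(D)$ if it has a partition $F=F'\sqcup F''$ such that every $x\in H^0(D)(1_+)$ can be written
\begin{equation}\label{brackets}
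x=\Big(\sum_{f\in F'}\alpha_ff\Big)+\Big(\sum_{f\in F''}\alpha_ff\Big),\qquad\alpha_f\in\Omega,
\end{equation}
with all three sums defined in $H^0(D)$.

In both cases $\dim_\Bbbk$ is the least cardinality of a generating set.
\end{definition}

Part (i) is the definition of \cite{CC1,CC2}, and part (ii) is theirs if one imposes $F''=\emptyset$. Under that restriction, \cite[Proposition 3.3]{CC1} and \cite[Lemma 3.2]{CC2} give, for integers $m\geq1$,
\begin{equation}\label{rankone}
\dim_\Bbbk(H\Z)_{[-m,m]}=\lceil\log'(2m+1)\rceil .
\end{equation}
This is the lower bound which follows from $\#\langle F\rangle\leq p^{\#F}$. Hence the brackets do not change the dimension for $K=\Q$.

We now pass to lattices. Let $\|\cdot\|$ be the supremum norm of $\R^n$, and let $B=[-1,1]^n$. For a lattice $\Lambda\subset\R^n$ put $H^0(\Lambda)=(H\Lambda)_{\Lambda\cap B}$. Let $H^1(\Lambda)$ be the torus $\R^n/\Lambda$, in which two points are related when their distance is at most $1$. Definition \ref{dimension} applies to both. We set
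\[
\chi(\Lambda)=\log'\frac{2^n}{\covol\Lambda},\qquad\Lambda^\vee=4\Lambda^*,
\]
where $\Lambda^*$ is the dual lattice, so that $\chi(\Lambda^\vee)=-\chi(\Lambda)$. The successive minima of $\Lambda$ for the norm $\|\cdot\|$ are denoted by $\lambda_j(\Lambda)$.

Identify each complex $K_v$ with $\R^2$ by the similarity $j(\zeta)=(\Re\zeta+\Im\zeta,\Re\zeta-\Im\zeta)$, which maps $Q_v$ onto $[-1,1]^2$. Let $\Lambda(D)\subset\R^n$ be the image of $\mathfrak a(D)$ under $x\mapsto(x/z_v)_{v|\infty}$. The canonical divisor is given by $\mathfrak a(\omega)=4\mathfrak d^{-1}$ and $z_v=1$, where $\mathfrak d$ is the different.

\begin{proposition}\label{setup}
Let $D$ be an oriented Arakelov divisor.
\begin{enumerate}
\item[(i)] One has $\dim_\Bbbk H^i(D)=\dim_\Bbbk H^i(\Lambda(D))$ for $i=0,1$.
\item[(ii)] One has $\chi(\Lambda(D))=\chi(D)$ and $\lambda_1(\Lambda(D))\geq e^{-\deg D/n}$.
\item[(iii)] Up to a permutation of the coordinates, $\Lambda(\omega-D)=\Lambda(D)^\vee$.
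\end{enumerate}
\end{proposition}

\begin{proof}
(i) The two modules $H^0$ are isomorphic. Since $K$ is dense in the finite adeles, $\prod_{v|\infty}K_v$ maps onto $\A_K/(K+\cO(D)_f)$, and the kernel is $\mathfrak a(D)$. We obtain a surjective homomorphism $\A_K\to\R^n/\Lambda(D)$, under which the relation of $H^1(D)$ is the inverse image of that of $H^1(\Lambda(D))$. Images and lifts of generating sets are therefore generating sets of the same cardinality.

(ii) The map $j$ doubles areas, so $\covol\Lambda(D)=|\Delta|^{1/2}e^{-\deg D}$. Moreover $\|j(\zeta)\|\geq|\zeta|$, and for $0\neq x\in\mathfrak a(D)$ the product formula gives $\prod_{v|\infty}|x/z_v|^{n_v}\geq e^{-\deg D}$.

(iii) The dual of $\mathfrak a(D)$ for the trace form is $\mathfrak d^{-1}\mathfrak a(D)^{-1}$. One has $2\Re(\zeta\zeta')=j(\zeta)\cdot j(\overline{\zeta'})$, and conjugation exchanges the two coordinates of $j$.
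\end{proof}

In sections \ref{sec3} to \ref{sec6}, implied constants depend only on $n$, and $\epsilon>0$ is smaller than a threshold depending only on $n$. We shall use three standard facts \cite[Chapters V and VIII]{Cassels}.
\begin{enumerate}
\item[(G1)] A lattice has a basis $(b_i)$ with $\|b_i\|=O(\lambda_n(\Lambda))$ and $\prod\|b_i\|=O(\covol\Lambda)$.
\item[(G2)] One has $\lambda_1(\Lambda)\lambda_n(\Lambda^*)=O(1)$.
\item[(G3)] Every point of $\R^n$ is within distance $n\lambda_n(\Lambda)$ of $\Lambda$.
\end{enumerate}

\section{Digit bases}\label{sec3}

Let $\Lambda'\subset\Lambda$ be lattices. A family $F$ in $\Lambda$ is a \emph{digit basis} of $\Lambda/\Lambda'$ if the map $\Omega^F\to\Lambda/\Lambda'$, $\alpha\mapsto\sum\alpha_ff$, is bijective. The members of $F$ are then distinct modulo $\Lambda'$. For $\Lambda''\subset\Lambda'\subset\Lambda$, the union of digit bases of $\Lambda/\Lambda'$ and of $\Lambda'/\Lambda''$ is a digit basis of $\Lambda/\Lambda''$. Since $\Omega$ is a complete set of residues modulo the prime $p$, a composition series shows that every quotient of order $p^k$ has a digit basis, with $k$ members.

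\begin{lemma}\label{approx}
There is a constant $\kappa\in(0,\frac18]$, depending only on $n$, with the following property. Let $\Lambda$ have covolume $p^{-k}$, $k\in\Z$, and assume that $\lambda_n(\Lambda)\leq\epsilon$. Then there are a matrix $U\in SL_n(\R)$ with $U\Z^n\subset\Lambda$, and a digit basis $F$ of $\Lambda/U\Z^n$, such that
\[
U=1+O(\epsilon^{4\kappa}),\qquad\sum_{f\in F}\|f\|=O(\log(1/\epsilon)).
\]
\end{lemma}

\begin{proof}
We first pass to a sublattice of bounded shape. Let $(b_i)$ be a basis as in (G1). Let $m$ be the largest integer with $p^{-m}\geq C_1\epsilon$, where $C_1$ is a constant chosen below. For $i<n$ choose $m_i\in\Z$ with $1\leq\|p^{m+m_i}b_i\|<p$, and define $m_n$ by $\sum m_i=k-nm$. After changing the sign of $b_n$ if necessary, the matrix $G$ with columns $p^{m+m_i}b_i$ has determinant $1$. The product of the norms of its columns lies between $1/n!$ and $O(1)$. So the norm of each column is bounded above and below independently of $C_1$, and $G$ lies in a fixed compact subset of $SL_n(\R)$. Since $\|p^mb_i\|=O(1/C_1)$, a large value of $C_1$ ensures that all $m_i\geq0$. Thus
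\[
\Lambda_1:=p^{-m}G\Z^n\subset\Lambda .
\]
The vectors $p^jb_i$, $0\leq j<m_i$, form a digit basis of $\Lambda/\Lambda_1$, and the sum of their norms is $O(p^{-m})$.

By Gaussian elimination, the matrices in some neighbourhood of $1\in SL_n(\R)$ are products of a bounded number of elementary matrices $1+tE_{ij}$, $i\neq j$, with bounded $t$. Since $SL_n(\R)$ is connected, any compact subset lies in a power of this neighbourhood. Hence $G^{-1}$ is a product of $N$ such matrices with $t=O(1)$, where $N\geq2$ depends only on $n$. (For $n=1$ one has $G=1$ and the product is trivial.) Round each $t$ to a multiple of $p^{-\lfloor m/N\rfloor}$, and let $G'$ be the resulting product. Then $\det G'=1$, the matrix $p^mG'$ is integral, and $G'=G^{-1}+O(\epsilon^{1/N})$. With $U=GG'$ and $\kappa=1/(4N)$ we get
\[
U=1+O(\epsilon^{4\kappa}),\qquad U\Z^n=p^{-m}G\,(p^mG')\Z^n\subset\Lambda_1 .
\]
The quotient $\Lambda_1/U\Z^n$ has order $p^{nm}$. It has a digit basis with $nm=O(\log(1/\epsilon))$ members, which may be chosen in the bounded fundamental domain $U[0,1)^n$. We take for $F$ the union of the two digit bases.
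\end{proof}

The lemma remains true when $\kappa$ is decreased. We fix a value which is valid in all dimensions up to $n$.

\begin{proposition}\label{cube}
Let $\Lambda$ be as in Lemma \ref{approx}. Let $J$ be a closed interval of length $1$ containing $0$, with $J=[-\frac12,\frac12]$ if $p=3$. There are a number $\eta=O(\epsilon^{2\kappa})$ and a set $F\subset\Lambda$ of $k$ vectors, each of norm at most $1/p+\eta$, such that
\[
\{x\in\Lambda\mid x+3\eta B\subset J^n\}\subset\langle F\rangle\subset J^n+\eta B .
\]
\end{proposition}

\begin{proof}
Let $\ell$ be the largest integer with $p^\ell\leq\epsilon^{-1/2}$. Apply Lemma \ref{approx} to $p^\ell\Lambda$, with $\epsilon^{1/2}$ in place of $\epsilon$. This gives $U=1+O(\epsilon^{2\kappa})$ and a digit basis $F_0$ of $\Lambda/p^{-\ell}U\Z^n$ with
\[
\sum_{f\in F_0}\|f\|=O(\epsilon^{1/2}\log(1/\epsilon))=O(\epsilon^{2\kappa}).
\]
Choose signs $s_j$ such that all digit sums of the numbers $s_jp^{-j}$, $1\leq j\leq\ell$, lie within $p^{-\ell}$ of $J$. For $p=3$ any signs will do. For $p=2$ and $J=[-a,1-a]$, take $s_j=-1$ exactly when the $j$-th binary digit of $a$ is $1$. The set
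\[
F=F_0\cup\{s_jp^{-j}Ue_i\mid1\leq j\leq\ell,\ 1\leq i\leq n\}
\]
is a digit basis of $\Lambda/U\Z^n$, so it has $k$ elements. For a suitable $\eta=O(\epsilon^{2\kappa})$, its elements have norm at most $1/p+\eta$, one has $\langle F\rangle\subset J^n+\eta B$, and $\|Uz\|\geq(1-\eta)\|z\|$ for all $z$.

Let $x\in\Lambda$ satisfy $x+3\eta B\subset J^n$. Write $x=y+Uz$ with $y\in\langle F\rangle$ and $z\in\Z^n$. Then $\|Uz\|=\|x-y\|\leq1-2\eta$. Hence $\|z\|<1$, so $z=0$ and $x\in\langle F\rangle$.
\end{proof}

\section{The dimension of $H^0(D)$}\label{sec4}

From now on we write
\[
\delta=\epsilon^\kappa,\qquad\gamma=\frac{\delta}{20n},
\]
and we assume $\delta\leq\frac1{10}$. Quantities which are $O(\epsilon)$ or $O(\epsilon^{2\kappa})$ are negligible compared with $\gamma$. For real $x$, the number $t=p^{(\lceil x+\delta\rceil-x)/n}$ satisfies
\begin{equation}\label{slack}
1+10\gamma\leq t\leq p^{1.1/n}.
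\end{equation}

\begin{proposition}\label{hzero}
If $\lambda_n(\Lambda)\leq\epsilon$, then
\[
\chi(\Lambda)-\delta\leq\dim_\Bbbk H^0(\Lambda)\leq\lceil\chi(\Lambda)+\delta\rceil .
\]
\end{proposition}

\begin{proof}
Write $\chi=\chi(\Lambda)$. By (G3), $\Lambda$ has a fundamental domain contained in $n\epsilon B$. Its translates by $\Lambda\cap B$ cover $(1-n\epsilon)B$. Hence $\#(\Lambda\cap B)\geq(1-n\epsilon)^np^\chi$, and the lower bound follows from $\#\langle F\rangle\leq p^{\#F}$.

For $n=1$ the upper bound follows from \eqref{rankone}, since $\#(\Lambda\cap B)\leq(1+\epsilon)p^\chi$. Assume $n\geq2$. Let $k=\lceil\chi+\delta\rceil$ and $t=p^{(k-\chi)/n}$, so that $1+10\gamma\leq t\leq p^{0.55}$. We construct a generating set $F'\sqcup F''$ with $k$ elements, in which $F'$ carries the leading digits.

\emph{The case $p=3$.} Put $\sigma=2t/3$. The lattice $\sigma^{-1}\Lambda$ has covolume $3^{-(k-n)}$, and $\frac13+3\gamma\leq\sigma/2\leq0.61$. Apply Proposition \ref{cube} to this lattice and multiply by $\sigma$. We obtain a set $F''\subset\Lambda$ of $k-n$ vectors with
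\[
\Lambda\cap(\tfrac13+2\gamma)B\subset\langle F''\rangle\subset0.62\,B .
\]
By (G3) there are vectors $u_i=\frac23e_i+O(\epsilon)$ in $\Lambda$. The set $F'=\{u_1,\ldots,u_n\}$ is disjoint from $F''$, and $\langle F'\rangle\subset B$. So the two inner sums in \eqref{brackets} are always defined.

Let $x\in\Lambda\cap B$. Let $\alpha_i$ be the sign of $x_i$ if $|x_i|>\frac13+\gamma$, and $0$ otherwise. Put $y=\sum\alpha_iu_i$ and $z=x-y$. Then $\|z\|\leq\frac13+\gamma+O(\epsilon)$, so $z\in\langle F''\rangle$. The sum $y+z$ is defined provided that $y-z=2y-x$ lies in $B$. If $\alpha_i=0$, then $|2y_i-x_i|\leq\frac13+\gamma+O(\epsilon)$. If $\alpha_i\neq0$, then
\[
|2y_i-x_i|\leq\tfrac43-(\tfrac13+\gamma)+O(\epsilon)\leq1 .
\]
Thus $F'\sqcup F''$ generates.

\emph{The case $p=2$.} Put $\sigma=t/2$. The lattice $\sigma^{-1}\Lambda$ has covolume $2^{-(k-2n)}$, and $\frac12+5\gamma\leq\sigma\leq0.74$. Apply Proposition \ref{cube} with $\sigma J=[-3\gamma,\sigma-3\gamma]$. We obtain a set $F''\subset\Lambda$ of $k-2n$ vectors, of norm less than $0.4$, with
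\[
\Lambda\cap[-2\gamma,\tfrac12+\gamma]^n\subset\langle F''\rangle\subset B .
\]
Let $F'$ consist of $2n$ lattice vectors $\frac12e_i+O(\epsilon)$ and $-(1-\gamma)e_i+O(\epsilon)$. Again $F'$ is disjoint from $F''$ and $\langle F'\rangle\subset B$. The intervals $[a-\gamma,a+\frac12]$, for
\[
a\in\{-1+\gamma,\ -\tfrac12+\gamma,\ 0,\ \tfrac12\},
\]
cover $[-1,1]$. So for $x\in\Lambda\cap B$ there is $y\in\langle F'\rangle$ such that $z=x-y$ is within $O(\epsilon)$ of $[-\gamma,\frac12]^n$. Then $z\in\langle F''\rangle$. The sum $y+z$ is defined because $y$, $z$ and $x$ all lie in $B$.
\end{proof}

\section{The dimension of $H^1(D)$}\label{sec5}

If $F$ generates $H^1(\Lambda)$, then at most $p^{\#F}$ translates of $B$ cover the torus. Comparing volumes gives
\begin{equation}\label{volume}
\dim_\Bbbk H^1(\Lambda)\geq-\chi(\Lambda).
\end{equation}
The matching upper bound comes from Lemma \ref{approx}, applied to the dual lattice. We state it with a margin which is used in section \ref{sec6}.

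\begin{proposition}\label{hone}
If $\lambda_1(\Lambda)\geq1/\epsilon$, there is a set $F\subset\R^n/\Lambda$ of cardinality $\lceil-\chi(\Lambda)+\delta\rceil$ such that
\begin{enumerate}
\item[(i)] every point of the torus is within distance $1-\gamma$ of $\langle F\rangle$;
\item[(ii)] distinct elements of $F$ are at distance at least $1.05$.
\end{enumerate}
In particular $\dim_\Bbbk H^1(\Lambda)\leq\lceil-\chi(\Lambda)+\delta\rceil$.
\end{proposition}

\begin{proof}
Put $k=\lceil-\chi(\Lambda)+\delta\rceil$, $t=p^{(k+\chi(\Lambda))/n}$ and $\sigma=2/t$. The lattice $\sigma\Lambda^*$ has covolume $p^{-k}$, and $\lambda_n(\sigma\Lambda^*)=O(\epsilon)$ by (G2). Lemma \ref{approx} gives $U=1+O(\epsilon^{4\kappa})$ with $U\Z^n\subset\sigma\Lambda^*$. By duality,
\[
\Lambda\subset M:=\sigma\,{}^tU^{-1}\Z^n,\qquad[M:\Lambda]=p^k .
\]
Let $F$ be a digit basis of $M/\Lambda$, so that $\langle F\rangle=M/\Lambda$. Every point of $\R^n$ is within $\frac\sigma2(1+O(\epsilon^{4\kappa}))$ of $M$. By \eqref{slack} this is at most $1-\gamma$, which proves (i).

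Distinct elements of $M/\Lambda$ are at distance at least $\sigma(1-O(\epsilon^{4\kappa}))$. For $n\geq2$ this proves (ii), since $\sigma\geq2\cdot3^{-0.55}>1.09$. For $n=1$ one has $M=\sigma\Z$, and we choose the digit basis $\{\sigma(-p)^j\mid0\leq j<k\}$. Here $k\geq3$, because $\epsilon$ is small. So no difference of two of the numbers $(-p)^j$ is congruent to $0$ or $\pm1$ modulo $p^k$. The distances are therefore at least $2\sigma\geq4\cdot3^{-1.1}>1.19$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rr}]
Write $\Lambda=\Lambda(D)$ and $\chi=\chi(D)$. Put
\[
T=(|\chi|+1-g)\log p,\qquad\epsilon=C_0e^{-T/n},
\]
where $C_0\geq1$ is a large constant, and suppose that $\epsilon$ is below our threshold.

If $\chi\leq0$, then $T=-\deg D$, and Proposition \ref{setup} gives $\lambda_1(\Lambda)\geq1/\epsilon$. Thus $\dim_\Bbbk H^0(D)=0$. By \eqref{volume} and Proposition \ref{hone},
\[
-\chi\leq\dim_\Bbbk H^1(D)\leq\lceil-\chi+\delta\rceil .
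\]
If $\chi\geq0$, then $T=-\deg(\omega-D)$. Proposition \ref{setup} gives $\lambda_1(\Lambda^\vee)\geq e^{T/n}$, and so $\lambda_n(\Lambda)\leq\epsilon$ by (G2). By (G3) the empty set generates $H^1(D)$. By Proposition \ref{hzero},
\[
\chi-\delta\leq\dim_\Bbbk H^0(D)\leq\lceil\chi+\delta\rceil .
\]
In both cases the two sides of \eqref{rrformula} differ by at most $1$, and they are equal if $\dist(\chi,\Z)>\delta$.

Take $c=\kappa\log p/n$. Then $e^{-c(|\chi|-g)}$ is a constant multiple of $\delta$. Choose $C$ so large that $Ce^{-c(|\chi|-g)}\geq\delta$, and that the inequality $Ce^{-c(|\chi|-g)}<\frac12$ forces $\epsilon$ below the threshold. This inequality holds whenever $\chi\notin L$, which proves \eqref{rrformula}. Finally, summing a geometric series shows that the measure of $L$ is at most $2\max(g,0)+O(1)\leq\log'|\Delta|+O(1)$.
\end{proof}

\section{Special divisors and duality}\label{sec6}

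When the sections span a proper subspace $V$ of $\R^n$, the module $H^0$ is governed by the section $B\cap V$, and $H^1$ by the image of $B$ in $\R^n/V$. In general neither is a cube, and the product of their volumes differs from $2^n$. Both difficulties disappear when $V$ is close to a coordinate subspace. We first compute the dimensions in that case, and then show that it is the typical one.

\subsection{Split lattices}

\begin{definition}
Let $V\subset\R^n$ be a subspace of dimension $r$. The lattice $\Lambda$ is \emph{$\epsilon$-split along $V$} if
\begin{enumerate}
\item[(a)] $V$ is spanned by vectors of $\Lambda$ of norm at most $\epsilon$;
\item[(b)] every vector of $\Lambda\setminus V$ has norm at least $1/\epsilon$;
\item[(c)] for some $I\subset\{1,\ldots,n\}$, the space $V$ is the graph of a linear map $A:\R^I\to\R^{I^c}$ whose entries are at most $\epsilon$ in absolute value.
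\end{enumerate}
Using the euclidean covolume in $V$, which is $1$ if $V=0$, we then put
\[
\chi^0(\Lambda)=\log'\frac{2^r}{\covol(\Lambda\cap V)},\qquad\chi^1(\Lambda)=\chi^0(\Lambda)-\chi(\Lambda).
\]
\end{definition}

\begin{proposition}\label{split}
Let $\Lambda$ be $\epsilon$-split along $V$.
\begin{enumerate}
\item[(i)] For $i=0,1$ one has $\chi^i(\Lambda)-3\delta\leq\dim_\Bbbk H^i(\Lambda)\leq\lceil\chi^i(\Lambda)+3\delta\rceil$. If $(i,r)=(0,0)$ or $(1,n)$, then $\dim_\Bbbk H^i(\Lambda)=\chi^i(\Lambda)=0$.
\item[(ii)] The lattice $\Lambda^\vee$ is $O(\epsilon)$-split along $V^\perp$, and $\chi^0(\Lambda^\vee)=\chi^1(\Lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The last assertion follows from (b) and (G3). The map $q(x)=x_{I^c}-Ax_I$ has kernel $V$. Let $\Lambda'\subset\R^I$ be the coordinate projection of $\Lambda\cap V$, and let $\Lambda''=q(\Lambda)\subset\R^{I^c}$. The map $x\mapsto(x_I,q(x))$ preserves volumes, so $\covol\Lambda=\covol\Lambda'\cdot\covol\Lambda''$. By (c), projecting $V$ to $\R^I$ multiplies volumes by $1+O(\epsilon)$. Hence
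\[
\chi(\Lambda')=\chi^0(\Lambda)+O(\epsilon),\qquad-\chi(\Lambda'')=\chi^1(\Lambda)+O(\epsilon).
\]
By (b) one has $\Lambda\cap B\subset V$, and by (c) one has $\|x\|=\|x_I\|$ on $V$. Thus $H^0(\Lambda)\simeq H^0(\Lambda')$, and Proposition \ref{hzero} gives the case $i=0$.

For any $x\in\R^n$, (a) and (G3) provide $y\in\Lambda\cap V$ with $\|(x-y)_I\|\leq1$. Since $(x-y)_{I^c}=q(x)+A(x-y)_I$, we get
\begin{equation}\label{lift}
\|x-y\|\leq\max(1,\|q(x)\|+n\epsilon).
\end{equation}
Taking $x\in\Lambda\setminus V$ and using (b) gives $\lambda_1(\Lambda'')\geq1/(2\epsilon)$. Apply Proposition \ref{hone} to $\Lambda''$, with $2\epsilon$ in place of $\epsilon$, and lift the resulting set to $\R^n/\Lambda$. By \eqref{lift}, every point of this torus is within distance $1$ of a digit sum of the lifts. Since $\|q(x)\|\leq(1+n\epsilon)\|x\|$, distinct lifts are at distance greater than $1$. So the lifts generate, which gives the upper bound for $i=1$.

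Conversely, if $F$ generates $H^1(\Lambda)$, then at most $p^{\#F}$ cubes of side $2(1+n\epsilon)$ cover $\R^{I^c}/\Lambda''$. Comparing volumes gives the lower bound.

(ii) The transpose ${}^tq(\xi)=(-{}^tA\xi,\xi)$ has image $V^\perp$, which proves (c) for $V^\perp$. It maps the dual of $\Lambda''$ into $\Lambda^*$, so (a) follows from (G2) and the bound on $\lambda_1(\Lambda'')$. A vector $\xi\in\Lambda^*\setminus V^\perp$ has a non-zero integral scalar product with a vector of $\Lambda$ of norm at most $\epsilon$. Hence $\|\xi\|\geq1/(n\epsilon)$, which proves (b). The equality $\chi^0(\Lambda^\vee)=\chi^1(\Lambda)$ follows from the classical formula $\covol(\Lambda^*\cap V^\perp)=\covol(\Lambda\cap V)/\covol\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{special}}

Write $W=\sum w_v\{v\}$. Fix any orientation of $D$, and give $sW$ its positive orientation. Then $\Lambda(D+sW)=a_s\Lambda$, where $\Lambda=\Lambda(D)$ and $a_s$ multiplies the factor $K_v$ of $\R^n$ by $e^{-sw_v}$. Changing the orientation rotates each complex factor by an arbitrary angle. We write $|\cdot|$ for the euclidean norm, which is not affected by these rotations.

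\emph{The subspace.} The euclidean successive minima $\mu_j(s)$ of $a_s\Lambda$ are continuous, and $\mu_j(s+u)\leq e^{-u}\mu_j(s)$ for $u\geq0$. Let $s_j$ be the solution of $\mu_j(s)=1$, and put $s_0=-\infty$, $s_{n+1}=+\infty$. For $s_r<s<s_{r+1}$, the vectors $x\in\Lambda$ with $|a_sx|\leq1$ span a subspace $V_r$ of dimension $r$. This subspace increases with $s$, so it is constant on the interval. The vectors of $a_s(\Lambda\setminus V_r)$ have length at least $\mu_{r+1}(s)$.

Let $\beta$ be the exterior product of a basis of $\Lambda\cap V_r$. The space $\bigwedge^r\R^n$ is the orthogonal sum of the spaces $\bigotimes_v\bigwedge^{\rho_v}K_v$, where $0\leq\rho_v\leq n_v$ and $\sum\rho_v=r$. Accordingly
\begin{equation}\label{wedge}
a_s\beta=\sum_\rho e^{-sw(\rho)}\beta_\rho,\qquad w(\rho)=\sum_v\rho_vw_v .
\end{equation}
The $w(\rho)$ are distinct integers, because the $w_v$ are distinct powers of $3$. So any two non-zero terms of \eqref{wedge} have the same length for exactly one value of $s$. Let $\Sigma$ consist of these values, for all $r$, together with $s_1,\ldots,s_n$. Its cardinality is $O(1)$.

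Fix a component of $\R\setminus\Sigma$. On it, both $r$ and the index $\rho$ of the longest term of \eqref{wedge} are constant. Let $s$ be a point of this component, at a large distance $d$ from $\Sigma$, and put $V=a_sV_r$. Then $\mu_r(s)\leq e^{-d}$ and $\mu_{r+1}(s)\geq e^d$, when these are defined. So conditions (a) and (b) hold with $\epsilon=O(e^{-d})$, for every orientation. Moreover, the other terms of \eqref{wedge} are shorter than the longest by a factor at least $e^d$.

\emph{The orientation.} Let $\Pi$ and $N_v$ be the orthogonal projections of $\R^n$ on $V$ and on $K_v$. Extend $N_v$ to a derivation of the exterior algebra, and let $b=a_s\beta/|a_s\beta|$. By \eqref{wedge}, $N_vb=\rho_vb+O(e^{-d})$. Writing $b$ as the product of an orthonormal basis of $V$, one sees that the length of the component of $N_vb$ orthogonal to $b$ is the Hilbert-Schmidt norm of $(1-\Pi)N_v\Pi$. This operator and its transpose are thus $O(e^{-d})$. So $N_v\Pi-\Pi N_v=O(e^{-d})$, and therefore
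\[
\Pi=\sum_vN_v\Pi N_v+O(e^{-d}).
\]
Choose the orientation so that the symmetric matrix $N_v\Pi N_v$ becomes diagonal at each complex place. Then $\Pi$ is within $O(e^{-d})$ of a diagonal matrix. Since $\Pi^2=\Pi$, it is within $O(e^{-d})$ of a coordinate projection. This gives (c). With this orientation, $\Lambda(E)$ is $O(e^{-d})$-split.

\emph{The exceptional set.} The covolume of $a_s(\Lambda\cap V_r)$ is $|a_s\beta|$. By \eqref{wedge},
\[
\chi^i(\Lambda(E))=\ell^i(s)+O(e^{-d}),
\]
where $\ell^0$ and $\ell^1$ are affine functions on our component, with slopes
\[
\frac{w(\rho)}{\log p}\qquad\text{and}\qquad\frac{w(\rho)-\sum n_vw_v}{\log p}.
\]
Apart from the trivial cases $(i,r)=(0,0)$ and $(1,n)$, the absolute value of the slope lies between $1$ and $O(1)$. Take large constants $d_0$ and $C'$. Let $L_D$ be the set of $s$ such that $d\leq d_0$, or such that $\dist(\ell^i(s),\Z)\leq C'e^{-\kappa d}$ in a non-trivial case. For each integer $m\geq0$, the points with $m<d\leq m+1$ form $O(1)$ intervals of bounded length, and $L_D$ meets each of them in a set of measure $O(e^{-\kappa m})$. So $L_D$ has measure $O(1)$.

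For $s\notin L_D$, Propositions \ref{setup} and \ref{split} give
\begin{equation}\label{exact}
\begin{aligned}
\dim_\Bbbk H^0(E)&=\lceil\chi^0(\Lambda(E))\rceil,\\
\dim_\Bbbk H^1(E)&=\lceil\chi^1(\Lambda(E))\rceil=\dim_\Bbbk H^0(\omega-E).
\end{aligned}
\end{equation}
This proves \eqref{serre}. Since $\chi^0-\chi^1=\chi(E)$, the integer $\lceil\chi^0\rceil-\lceil\chi^1\rceil$ differs from $\chi(E)$ by less than $1$, which is \eqref{roch}.\qed

\section{The complex places}\label{sec7}

We now show that Proposition \ref{hzero} characterizes the cube, up to linear maps. Wojtaszczyk \cite{Woj} proved a related characterization of parallelepipeds among limits of linear images of products of log-concave measures. Our factors are discrete, and we use the zeros of their Fourier transforms.

\begin{proposition}\label{rigid}
Let $\Lambda\subset\R^n$ be a lattice, and let $P$ be a symmetric convex body which is not a parallelepiped. There is a constant $\theta>0$ such that, for all large $s$, every $F\subset\Lambda\cap e^sP$ with $\Lambda\cap e^sP\subset\langle F\rangle$ satisfies
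\[
\#F\geq\log'\#(\Lambda\cap e^sP)+\theta .
\]
\end{proposition}

\begin{proof}
Suppose that there is no such $\theta$. Then there are lattices $\Lambda_j=e^{-s_j}\Lambda$, with $s_j\to\infty$, and sets $F_j\subset\Lambda_j\cap P\subset\langle F_j\rangle$ such that $p^{\#F_j}/\#(\Lambda_j\cap P)\to1$. Let $X_j=\sum_{f\in F_j}\alpha_ff$, where the $\alpha_f$ are independent and uniformly distributed in $\Omega$. Each point of $\Lambda_j\cap P$ has probability at least $p^{-\#F_j}$. Hence $X_j$ converges in law to a vector $X$ uniformly distributed in $P$.

Let $\Phi\subset P$ be the set of cluster points of sequences $f_j\in F_j$. We claim that $\Phi$ spans $\R^n$. If $\xi\neq0$ were orthogonal to $\Phi$, compactness would give $\max_{f\in F_j}|f\cdot\xi|\to0$. Then $X\cdot\xi$ would be a limit of sums of uniformly small independent variables, and hence infinitely divisible. This is impossible, since a bounded infinitely divisible variable is constant \cite[Chapters VI and XVII]{Feller}.

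Let $0\neq f\in\Phi$. The expectation of $e^{2\pi iX_j\cdot\xi}$ vanishes on the hyperplane $f_j\cdot\xi=1/p$, for every $f_j\in F_j$. Characteristic functions converge locally uniformly, so the Fourier transform of $\mathbf 1_P$ vanishes on the hyperplane $f\cdot\xi=1/p$. Choose linear coordinates $(x,y)\in\R\times\R^{n-1}$ with $f=(1,0)$. Let $P'$ be the projection of $P$ on $\R^{n-1}$, and let $[a(y),b(y)]$ be the fibre over $y\in P'$. The function
\[
y\longmapsto\int_{a(y)}^{b(y)}e^{2\pi ix/p}\,dx
\]
on $P'$ has zero Fourier transform. Thus $b-a\in p\Z$ almost everywhere. On the interior of $P'$ the concave function $b-a$ is continuous, hence constant. As $a$ is convex and $b$ is concave, both are affine there. By symmetry, a linear shear transforms $P$ into the product of a symmetric interval with $P'$. In particular, all chords of $P$ parallel to $f$ have the same length.

It remains to see that a symmetric convex body with this property in $n$ independent directions is a parallelepiped. By the above we may write $P=[-1,1]\times P'$. Let $(u,f')$ be another of the directions, with $u\geq0$ and $f'\neq0$. Choose $y\in P'$ such that $y-tf'\notin P'$ for all $t>0$. If $u>0$, the chord through $(1,y)$ in the direction $(u,f')$ is a single point, which is impossible. So $u=0$, and $P'$ has the same property in $n-1$ independent directions. By induction $P$ is a parallelepiped, contrary to the hypothesis.
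\end{proof}

\begin{proof}[Proof of Theorem \ref{discs}]
Theorem \ref{rr} shows that (ii) implies (i). Suppose that $K$ has a complex place. Then the product $P$ of the unit intervals and discs is not a parallelepiped. Take $D=s\sum_{v|\infty}\{v\}$, and put $x=\log'(\operatorname{vol}(e^sP)/\covol\cO_K)$, which differs from $\deg'D$ by a constant. If (i) holds, there is a constant $c_0$ such that the Euler characteristic is $\lceil x+c_0\rceil'$ for $x$ outside a set of finite measure.

For large positive $x$ one has $\dim_\Bbbk H^1(D)=0$, and $\dim_\Bbbk H^0(D)\geq x+\theta-o(1)$ by Proposition \ref{rigid}. We can let $x\to+\infty$ outside the exceptional set in such a way that $\lceil x+c_0\rceil-(x+c_0)\to0$. This gives $c_0\geq\theta>0$.

For large negative $x$ one has $\dim_\Bbbk H^0(D)=0$, and $\dim_\Bbbk H^1(D)\geq-x$ as in \eqref{volume}. Letting $x\to-\infty$ with $\lceil-x-c_0\rceil+x+c_0\to0$ gives $c_0\leq0$, a contradiction.
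\end{proof}

This proof uses no information about which sums are defined. It therefore applies to every module structure that one may put on the disc.

\appendix

\section{Log-theta numbers and Murray-von Neumann dimensions}\label{secA}

For a totally real field $K$, the log-theta number of \cite{vGS} is
\[
h^0_\theta(D)=\log\sum_{x\in\mathfrak a(D)}\exp\Big(-\pi\sum_{v|\infty}e^{-2a_v}x_v^2\Big).
\]
The obstruction to Murray-von Neumann dimensions is Ingleton's inequality \cite{Ingleton}, whose proof for vector spaces carries over to projections. Entropies of Gaussian vectors are known to violate this inequality (see \cite{HS}). The matrix $G$ below is a standard example of that phenomenon, and our task is to realize it by divisors.

\begin{lemma}\label{ingleton}
Let $E_1,\ldots,E_4$ be projections of finite trace, and for $S\subset\{1,2,3,4\}$ put $\rho_S=\tau(\bigvee_{i\in S}E_i)$. Then
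\begin{equation}\label{ing}
\rho_1+\rho_2+\rho_{34}+\rho_{123}+\rho_{124}\leq\rho_{12}+\rho_{13}+\rho_{14}+\rho_{23}+\rho_{24}.
\end{equation}
\end{lemma}

\begin{proof}
We use the identity $\tau(E\vee E')+\tau(E\wedge E')=\tau(E)+\tau(E')$. The projection $Z=E_1\wedge E_2$ has trace $\rho_1+\rho_2-\rho_{12}$. For $j=3,4$, the projection $Z\vee E_j$ lies below both $E_1\vee E_j$ and $E_2\vee E_j$. So its trace is at most $\rho_{1j}+\rho_{2j}-\rho_{12j}$. On the other hand, $\tau(Z\vee E_3)+\tau(Z\vee E_4)\geq\tau(Z)+\rho_{34}$. Together these give \eqref{ing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theta}]
For large $X$, choose distinct primes $d_1,\ldots,d_{15}\equiv1\pmod4$ in $[X,2X]$. Let $K=\Q(\sqrt{d_1},\ldots,\sqrt{d_{15}})$, of degree $n=2^{15}$. For $J\subset\{1,\ldots,15\}$ put $d_J=\prod_{j\in J}d_j$. The discriminants $d_j$ are coprime, so $\cO_K$ is the tensor product of the rings $\Z[(1+\sqrt{d_j})/2]$. Hence
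\[
\bigoplus_J\Z\sqrt{d_J}\subset\cO_K\subset\frac1n\bigoplus_J\Z\sqrt{d_J}.
\]
The elements $\sqrt{d_J}$ are orthogonal for the form $q(x)=\sum_vx_v^2$, and $q(\sqrt{d_J})=nd_J$. Let $V\subset K\otimes\R$ be spanned by $1,\sqrt{d_1},\ldots,\sqrt{d_{15}}$. An archimedean place is determined by the signs it gives to these $16$ elements, and every sequence of signs beginning with $+$ occurs. Let $v_1,\ldots,v_4$ now denote the places for which the first eight signs are $+$ and the last eight are, respectively,
\[
({+}{+}{+}{+}{-}{-}{-}{-}),\quad({+}{-}{-}{-}{+}{+}{+}{-}),\quad({+}{+}{+}{+}{+}{+}{+}{+}),\quad({-}{-}{-}{-}{-}{-}{-}{-}).
\]
On the normalized basis of $(V,q)$, each linear form $x\mapsto x_{v_i}$ takes the values $\pm n^{-1/2}$. So the Gram matrix of these four forms is $\frac{16}nG$, where
\[
G=\begin{pmatrix}1&1/4&1/2&1/2\\1/4&1&1/2&1/2\\1/2&1/2&1&0\\1/2&1/2&0&1\end{pmatrix}.
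\]
Fix $T>0$. For $S\subset\{1,2,3,4\}$ let
\[
D_S=\tfrac34\log X\sum_{v|\infty}\{v\}-\tfrac12\log(1+T)\sum_{i\in S}\{v_i\}.
\]
Then $e^{h^0_\theta(D_S)}=\sum_{x\in\cO_K}e^{-\pi q_S(x)}$, where $q_S(x)=X^{-3/2}\big(q(x)+T\sum_{i\in S}x_{v_i}^2\big)$.

Let $X\to\infty$. For $\#J\geq2$ one has $q_\emptyset(\sqrt{d_J}/n)\geq X^{1/2}/n$. Since $q_S\geq q_\emptyset$, comparison with the orthogonal lattice $\frac1n\bigoplus\Z\sqrt{d_J}$ shows that the terms with $x\notin V$ contribute at most $X^{O(1)}e^{-\pi X^{1/2}/n}$. This tends to $0$.

The lattice $\cO_K\cap V$ contains $16$ independent vectors with $q_S=O(X^{-1/2})$. So the minimum of its dual tends to infinity. By the Poisson formula, the terms with $x\in V$ contribute $1+o(1)$ times the inverse of the covolume of $\cO_K\cap V$ for $q_S$. Denoting by $G_S$ the principal submatrix of $G$ indexed by $S$, we obtain
\begin{equation}\label{limit}
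h^0_\theta(D_\emptyset)-h^0_\theta(D_S)\longrightarrow\tfrac12\log\det\Big(1+\frac{16T}nG_S\Big).
\end{equation}

Suppose that projections $P(D)$ as in the theorem exist for $K$. For non-empty $S$ the divisor $D_S$ is the minimum of the $D_{\{i\}}$, $i\in S$, and each $D_{\{i\}}\leq D_\emptyset$. So the $E_i=P(D_\emptyset)-P(D_{\{i\}})$ are projections, and the left side of \eqref{limit} is their $\rho_S$. It must therefore satisfy \eqref{ing}.

As $T\to\infty$, the right side of \eqref{limit} is $\frac{\#S}2\log\frac{16T}n+\frac12\log\det G_S+o(1)$. The terms proportional to $\#S$ cancel in \eqref{ing}. The relevant minors are
\begin{gather*}
\det G_1=\det G_2=\det G_{34}=1,\qquad\det G_{123}=\det G_{124}=\tfrac9{16},\\
\det G_{12}=\tfrac{15}{16},\qquad\det G_{13}=\det G_{14}=\det G_{23}=\det G_{24}=\tfrac34 .
\end{gather*}
Thus, in the limit, the left side of \eqref{ing} exceeds the right side by $\frac12\log\frac{16}{15}$. Taking first $T$ and then $X$ large enough contradicts Lemma \ref{ingleton}.
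\end{proof}

\end{document}
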